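\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ub}{\overline{u}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textsc{Step #1.} \textit{#2}}
\DeclareMathOperator*{\osc}{osc}

\title{\bf A short proof of the local bounds and Harnack inequalities\\
for fast diffusion with Caffarelli--Kohn--Nirenberg weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
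\maketitle

\begin{abstract}
We give a short proof of the local upper bounds, the local lower bounds and the
Harnack inequalities of Bonforte and Simonov for
$u_t=|x|^\gamma\nabla\cdot(|x|^{-\beta}\nabla u^m)$, for all $0<m<1$ and in their
whole range of weights. The lower bound rests on one observation: the running
minimum in time of $t^{-1/(1-m)}u$ satisfies an elliptic inequality. Its
positivity then follows from the mean value property of superharmonic functions.
The upper bound comes from one differential inequality, which forces the energy
above an explicit barrier to vanish in finite time. We use no De Giorgi or Moser
iteration, no Poincar\'e or John--Nirenberg inequality, and no existence theory
for the equation. In the very fast range the Harnack constant becomes a power of
the concentration of the datum. H\"older continuity of strong solutions then
follows from the classical unweighted theory.
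\end{abstract}

\noindent{\sc Keywords.} Weighted fast diffusion; positivity; smoothing effect;
Harnack inequality; time scaling.

\noindent{\sc Mathematics Subject Classification.} 35B45, 35B65, 35K65, 35K67.

\section{Introduction}

This paper concerns nonnegative local solutions of the weighted fast diffusion
equation
\begin{equation}\label{WFDE}\tag{WFDE}
u_t=\cL u^m,\qquad \cL f:=|x|^\gamma\nabla\cdot\big(|x|^{-\beta}\nabla f\big),
\end{equation}
in a cylinder $(0,T)\times\Omega$, with $\Omega\subset\RR^N$ open, and with
\begin{equation}\label{range}
N\ge3,\qquad 0<m<1,\qquad \gamma<N,\qquad \gamma-2<\beta\le\frac{N-2}{N}\,\gamma .
\end{equation}
Bonforte and Simonov \cite{BS} proved local upper and lower bounds for
\eqref{WFDE}, and combined them into forward, backward and elliptic Harnack
inequalities. The hard part is the lower bound. Their proof places the solution
of a Dirichlet problem below $u$ and approximates it by positive solutions. It
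runs a Moser iteration on negative powers, followed by a second, finite
iteration. It crosses the exponent zero with weighted Poincar\'e and
John--Nirenberg inequalities. Finally it reaches the mass through the smoothing
effect, which requires a third iteration. Our aim is to prove the same theorems
without these steps.

Without weights the theorems are due to Bonforte and V\'azquez \cite{BV}. They
also compare with a Dirichlet problem, carry positivity to an annulus, and fill
the hole by Aleksandrov reflection, which the weights rule out. Another route is
the expansion of positivity of DiBenedetto, Gianazza and Vespri \cite{DGV}, based
on De Giorgi's method; see \cite{DMV} for a streamlined account of it.

The argument closest to ours is that of de Pablo, Quir\'os and Ruiz-Cases
\cite{PQR}, for a nonlocal Cauchy problem. They use a time monotonicity of
B\'enilan--Crandall type \cite{BC} to obtain an elliptic inequality at each fixed
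time, and they remark that this also works for local operators. They then prove
an elliptic weak Harnack inequality by Moser iteration and the John--Nirenberg
lemma. The monotonicity they start from belongs to global problems, and is false
for general local solutions.

\medskip
\noindent\textbf{Ideas of the proofs and organization of the paper.}
Put $\theta=1/(1-m)$. Part I proves the upper bound. We measure the excess of $u$
over a barrier that increases in time and blows up at the boundary of a ball. The
excess satisfies $E'\le-cE^{1/(1+\delta)}$, so it disappears in finite time. One
computation covers all admissible exponents $p$, including $p=1$.

Part II proves the lower bound. If $u$ is a supersolution, so is
$\lambda^{-\theta}u(\lambda t,x)$ for each $\lambda>0$. Hence so is
\begin{equation}\label{envelope}
U(t,x):=\inf_{0<\lambda\le1}\lambda^{-\theta}u(\lambda t,x)
=t^\theta\inf_{0<s\le t}s^{-\theta}u(s,x).
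\end{equation}
This envelope lies below $u$ and retains a fixed part of the initial mass. By
construction $t^{-\theta}U$ is nonincreasing in time, and therefore
$\cL U^m\le\theta U/t$. What remains is an elliptic estimate. It needs no
iteration, because the weights are smooth on an annulus that avoids the origin,
and an explicit function handles the ball inside. Part III deduces the Harnack
inequalities and H\"older continuity. A short Appendix justifies one test
function.

Several ingredients are borrowed. The time scaling comes from \cite{BC}, the
elliptic reduction from \cite{PQR}, the passage through an annulus from
\cite{BV}, and the mass estimate from Herrero and Pierre \cite{HP}.
Lemma~\ref{kato} is Kato's inequality \cite{K}. The truncation in
Lemma~\ref{good} is Stampacchia's \cite{St}, and our test function for $p=1$ is
of the kind used in \cite{BG}. Tilli \cite{T} replaced De Giorgi's iteration by a
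differential inequality for elliptic equations, and time-dependent levels appear
in De Giorgi schemes, for instance in \cite{CN}. We have not met the envelope
\eqref{envelope}, or the extinction argument of Part I, in the literature. No
result of \cite{BS} is used.

\subsection{Statement of the main results}

We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, and
\[
\sigma=2+\beta-\gamma>0,\qquad \chi=\frac{N-\gamma}{N-2-\beta}>1,\qquad
m_c=\frac1\chi,\qquad \theta=\frac1{1-m},\qquad q=\frac1m ,
\]
\[
p_c=\frac{(1-m)(N-\gamma)}{\sigma}=\frac{1-m}{1-m_c},\qquad
\vartheta_p=\frac1{\sigma(p-p_c)} .
\]
An exponent $p$ is \emph{admissible} if $p\ge1$ and $p>p_c$. Thus $p=1$ is
admissible exactly when $m>m_c$. The letters $c,C$ denote computable positive
constants that depend only on $N,m,\gamma,\beta$, and on $p$ where it is
involved. Suprema and infima over sets of points $x$ are essential ones.

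\medskip
\noindent\textbf{Functional spaces.} Let $\dd\mu=|x|^{-\gamma}\dd x$ and
$\dd\nu=|x|^{-\beta}\dd x$. Lebesgue spaces are taken with respect to $\mu$. The
space $H^1$ is the completion of smooth functions under
$\int f^2\dd\mu+\int|\nabla f|^2\dd\nu$. For a ball $B$, the space $\D(B)$ is the
completion of $C_c^\infty(B)$ under $\int|\nabla f|^2\dd\nu$. Away from the origin
these are the usual Sobolev spaces, and the usual product, chain and truncation
rules hold; see \cite[Chapter 1]{HKM}. For $v\in H^1_\loc$ and $f\in L^1_\loc$,
the notation $\cL v\le f$ means
\[
-\int\nabla v\cdot\nabla\varphi\dd\nu\le\int f\varphi\dd\mu
\]
for all bounded $\varphi\ge0$ in $H^1$ with compact support. By density and
truncation, it is enough to check this for smooth $\varphi$.

\begin{defn}
A \emph{strong supersolution} of \eqref{WFDE} is a function $u\ge0$ with
\[
u\in C((0,T);L^2_\loc),\qquad u^m\in L^2_\loc((0,T);H^1_\loc),\qquad
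u_t\in L^1_\loc((0,T);L^1_\loc),
\]
such that $\cL u^m\le u_t$ for a.e.\ $t$. A \emph{strong subsolution} satisfies
the reverse inequality, and a \emph{strong solution} satisfies both. The initial
datum $u_0=u(0)$ is attained in $L^1_\loc$.
\end{defn}

This is the class of \cite[Definition 1.1]{BS}, with the time derivative moved
back onto $u$. We always take the representative for which $u(\cdot,x)$ is locally
absolutely continuous for a.e.\ $x$.

\medskip
\noindent\textbf{Weights and balls.} We write $B_r=B_r(x_0)$ and assume throughout
that
\begin{equation}\label{balls}
|x_0|\le64R .
\end{equation}
This includes the three scenarios of \cite{BS}, namely $x_0=0$,
$|x_0|/32\le R\le|x_0|/16$ and $\frac52|x_0|\le R\le4|x_0|$, whether they are
imposed on $B_R$ or on $B_{2R}$. Under \eqref{balls} we have
$\mu(B_R)\asymp R^{N-\gamma}$ and $\nu(B_R)\asymp R^{N-\beta}$. Hence the
quantity $R^2\mu(B_R)/\nu(B_R)$ used in \cite{BS} is comparable to $R^\sigma$.
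For $f\ge0$ that does not vanish identically in $B_R$, set
\[
\langle f\rangle_R=\frac1{\mu(B_R)}\int_{B_R}f\dd\mu,\qquad
H_p(f,R)=\bigg(\frac{\langle f^p\rangle_R}{\langle f\rangle_R^{\,p}}
\bigg)^{\sigma\vartheta_p}\ge1 .
\]
Up to a factor between $c$ and $C$, this is the quantity $H_p$ of \cite{BS}. Note
that $H_1=1$.

\begin{thm}[Local upper bounds]\label{upper}
Let $u$ be a strong subsolution, let $B_{2R}\subset\Omega$, and let $p$ be
admissible. Then for $0<t<T$,
\[
\sup_{B_R}u(t)\le\frac{C}{t^{(N-\gamma)\vartheta_p}}
\bigg(\int_{B_{2R}}u_0^p\dd\mu\bigg)^{\sigma\vartheta_p}
+C\Big(\frac{t}{R^\sigma}\Big)^{\theta}.
\]
\end{thm}

\begin{thm}[Local lower bounds]\label{lower}
There is $\kappa_*=\kappa_*(N,m,\gamma,\beta)>0$ with the following property. Let
$u$ be a strong supersolution, let $B_{4R}\subset\Omega$, and let
$0\ne u_0\in L^p(B_R)$ with $p$ admissible. Put
$t_*=\kappa_*R^\sigma\langle u_0\rangle_R^{1-m}$. Then
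\[
\inf_{B_{2R}}u(t)\ge c\,H_p(u_0,R)^{-1/m}\Big(\frac{t}{R^\sigma}\Big)^{\theta}
\qquad\text{for all }t\in(0,t_*]\cap(0,T).
\]
\end{thm}

\begin{thm}[Harnack inequalities]\label{harnack}
Let $u$ be a strong solution, let $B_{8R}\subset\Omega$ and $t_0\in[0,T)$, and let
$0\ne u(t_0)\in L^p(B_{2R})$ with $p$ admissible. Put
\[
\ub=\langle u(t_0)\rangle_{2R},\qquad t_*=\kappa_*(2R)^\sigma\ub^{\,1-m},\qquad
H_p=H_p(u(t_0),2R).
\]
Then for $0<\varepsilon<1$ and all
$t,t'\in[t_0+\varepsilon t_*,t_0+t_*]\cap(0,T)$, in any order,
\[
\sup_{B_R}u(t)\le C\,\varepsilon^{-\frac{p\sigma\vartheta_p}{1-m}}\,
H_p^{\,1+\frac1m}\,\inf_{B_R}u(t').
\]
\end{thm}

\begin{thm}[H\"older continuity]\label{holder}
In the setting of Theorem \ref{harnack}, there are $\alpha\in(0,1)$ and $C'$,
depending only on $N,m,\gamma,\beta,p$ and $H_p$, such that
\[
|u(t,x)-u(\tau,y)|\le C'\,\ub\,\Big(\frac{|x-y|}R+\frac{|t-\tau|}{t_*}\Big)^\alpha
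\]
for all $x,y\in B_{R/2}$ and all $t,\tau\in[t_0+\frac58t_*,t_0+t_*]\cap(0,T)$.
\end{thm}

\begin{rem}
(i) Theorems \ref{upper}, \ref{lower} and \ref{harnack} contain Theorems 1.2, 1.4
and 1.6 of \cite{BS}. When $m>m_c$ we may take $p=1$, and then no constant depends
on $u$. When $m\le m_c$, the lower bound in \cite{BS} has a constant of order
$\widetilde H^{-C\sqrt{\widetilde H}}$, where $\widetilde H\asymp H_p^{1-m}$. Ours
is a power of $H_p$, as in the unweighted case \cite{BV}.

(ii) In Theorem \ref{harnack}, as in the proof in \cite{BS}, $H_p$ is computed at
time $t_0$. If $u_0\in L^p_\loc$, then $u(t_0)\in L^p(B_{2R})$ for $t_0>0$, by
Theorem \ref{upper}. If $u$ is continuous in $L^1_\loc$ up to time $T$, all the
estimates extend to $t=T$.

(iii) If $u\le M_0$, then $\ub\le M_0$, and Theorem \ref{holder} gives the
estimate of \cite[Theorem 1.8]{BS}. That theorem is stated for weak solutions,
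through an approximation by strong ones which \cite{BS} describes as standard. We
do not carry out that approximation: all our statements concern strong solutions.
\end{rem}

\subsection{The functional inequality, scaling and cut-off functions}

Apart from textbook facts, the proofs of Theorems \ref{upper}--\ref{harnack} quote
only the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}. Under \eqref{range}
there is $S=S(N,\gamma,\beta)$ such that, for every ball $B$,
\begin{equation}\label{CKN}\tag{CKN}
\Big(\int|f|^{2\chi}\dd\mu\Big)^{1/\chi}\le S\int|\nabla f|^2\dd\nu
\qquad\text{for all }f\in\D(B).
\end{equation}

For $K,\ell>0$, the change of variables
\begin{equation}\label{scaling}
u(t,x)\longmapsto K^{-1}u\big(K^{1-m}\ell^\sigma t,\,\ell x\big),\qquad
(x_0,R)\longmapsto(x_0/\ell,R/\ell),
\end{equation}
preserves subsolutions, supersolutions, condition \eqref{balls} and $H_p$.

For $j=1,2,3$, choose $r_j\in\{(j+\frac14)R,(j+\frac34)R\}$ with
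$\big|r_j-|x_0|\big|\ge R/4$, and let
\[
A_j=\big\{x:\ \big||x-x_0|-r_j\big|<R/16\big\}.
\]
The $R/16$-neighbourhood of this annulus lies in $B_{(j+1)R}\setminus B_{jR}$, and
on it $R/8\le|x|\le68R$. Fix a standard cut-off $0\le\eta_j\le1$ that equals $1$ in
the ball enclosed by $A_j$ and vanishes outside the outer sphere of $A_j$. Since
$\cL f=|x|^{\gamma-\beta}(\Delta f-\beta|x|^{-2}x\cdot\nabla f)$, for every real
$b$ we have
\begin{equation}\label{cutoff}
|\cL\eta_j^b|\le C(b)\,R^{-\sigma}\eta_j^{b-2}\,\one_{A_j}
\qquad\text{in }\{\eta_j>0\}.
\end{equation}

\section{Part I. Local upper bounds}

Theorem \ref{upper} is the rescaled form of the following statement.

\begin{prop}\label{normalized}
Let $p$ be admissible. There are $R_*,\varepsilon_*>0$, depending only on
$N,m,\gamma,\beta,p$, such that the following holds. If $u$ is a strong
subsolution in $(0,T)\times B_{2R}$, with $T>1$, $R\ge R_*$ and
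$\int_{B_{2R}}u_0^p\dd\mu\le\varepsilon_*$, then $u(1)\le2$ in $B_R$.
\end{prop}

\begin{proof}
\step{1}{The barrier and the energy.} Let $\eta=\eta_1$. For $0\le t\le1$ define,
in $\{\eta>0\}$,
\[
V=(1+t)\,\eta^{-2\theta}\ge1,\qquad g=(u^m-V^m)_+ .
\]
We set $g=0$ elsewhere, and all integrals in this proof are over $\{\eta>0\}$.
Since $m\theta+1=\theta$, estimate \eqref{cutoff} gives
$|\cL V^m|\le CR^{-\sigma}\eta^{-2\theta}$. So, for $R_*$ large,
\begin{equation}\label{barrier}
|\cL V^m|\le\tfrac12V_t,\qquad V_t-\cL V^m\ge\tfrac14V .
\end{equation}
Put $a=p/(2m\chi)$ and
\[
\Phi(s)=(1+s)^a-1,\qquad h(s)=\int_0^s\Phi'(\xi)^2\dd\xi,\qquad
e(u,V)=\int_V^{u\vee V}h(s^m-V^m)\dd s .
\]
The condition $p>p_c$ says exactly that $2a-1<(p-1)/m$. Hence
$h(s)\le C(1+s)^{(p-1)/m}$; for $p=1$ this holds because the integral defining $h$
converges at infinity. Since $1+g\le u^m$ where $g>0$, we get
\begin{equation}\label{ebound}
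e(u,V)\le(u-V)_+\,h(g)\le Cu^p .
\end{equation}
The energy and its dissipation are
\[
E(t)=\int e(u,V)\dd\mu,\qquad
D(t)=\Big(\int\Phi(g)^{2\chi}\dd\mu\Big)^{1/\chi}+\int V\,h(g)\dd\mu .
\]
By \eqref{ebound}, $E(0)\le C\varepsilon_*$. We may therefore assume $E(0)\le1$.

\step{2}{The energy inequality.} Let $h_n(s)=h(s\wedge n)$ and
$\Phi_n(s)=\Phi(s\wedge n)$, and define $e_n$ like $e$, with $h_n$ in place of
$h$. Then $\partial_ue_n=h_n(g)$. Since $V^{m-1}\ge s^{m-1}$ for $s\ge V$, we also
have
\[
\partial_Ve_n=-\int_V^{u\vee V}mV^{m-1}h_n'(s^m-V^m)\dd s\le-h_n(g).
\]
As $V_t>0$, it follows that $\partial_t[e_n(u,V)]\le h_n(g)(u_t-V_t)$. We test the
equation with $h_n(g)$, which Lemma \ref{admissible} allows, and use
$h'=(\Phi')^2$:
\[
\int h_n(g)\,u_t\dd\mu\le-\int\nabla u^m\cdot\nabla h_n(g)\dd\nu
=-\int|\nabla\Phi_n(g)|^2\dd\nu+\int h_n(g)\,\cL V^m\dd\mu .
\]
By \eqref{CKN} and \eqref{barrier},
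\[
\frac{{\rm d}}{{\rm d}t}\int e_n\dd\mu\le
-\frac1S\Big(\int\Phi_n(g)^{2\chi}\dd\mu\Big)^{1/\chi}
-\frac14\int V\,h_n(g)\dd\mu .
\]
The integral $\int e_n\dd\mu$ is continuous at $t=0$, because $e_n\le h(n)u$ and
$u(t)\to u_0$ in $L^1_\loc$. Integrate in time and let $n\to\infty$. Monotone
convergence gives
\begin{equation}\label{energy}
E(t_2)+c\int_{t_1}^{t_2}D\dd t\le E(t_1)\qquad\text{for }0\le t_1<t_2\le1 .
\end{equation}

\step{3}{Extinction.} Let $0<\lambda\le1$. Where $u\le(1+\lambda)V$, the first
inequality in \eqref{ebound} gives $e\le\lambda Vh(g)$. Where $u>(1+\lambda)V$, we
have $g\ge c\lambda u^m\ge c\lambda$, and so
\[
\Phi(g)\ge g^a\big(1-(1+g)^{-a}\big)\ge c\,\lambda^{a+1}u^{am}.
\]
At these points $e\le Cu^p\le C\lambda^{-b}\Phi(g)^{2\chi}$, with
$b=2\chi(a+1)$. Altogether,
\[
E\le\lambda D+C\lambda^{-b}D^\chi .
\]
If $0<D\le1$, the choice $\lambda=D^\delta$ with $\delta=(\chi-1)/(b+1)$ gives
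$E\le CD^{1+\delta}$. This also holds if $D=0$, and it holds if $D>1$ because
$E\le1$. By \eqref{energy}, $E$ is nonincreasing and
$E'\le-cE^{1/(1+\delta)}$ a.e.

If $E(1)>0$, the nonincreasing function $E^{\delta/(1+\delta)}$ has derivative at
most $-c$ a.e.\ in $(0,1)$, and so $E(0)\ge c$. This is impossible when
$\varepsilon_*$ is small. Thus $E(1)=0$, which gives $u(1)\le V(1)=2$ in $B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $I=\int_{B_{2R}}u_0^p\dd\mu$, which we may assume finite. Apply
\eqref{scaling} with
\[
K=\Big(\frac{I}{\varepsilon_*}\Big)^{\sigma\vartheta_p}t^{-(N-\gamma)\vartheta_p}
+\Big(\frac{R_*^\sigma\,t}{R^\sigma}\Big)^\theta,\qquad \ell^\sigma=tK^{m-1}.
\]
The time $t$ becomes $1$, and the radius becomes $R/\ell\ge R_*$. The integral $I$
becomes $K^{p_c-p}\,t^{-(N-\gamma)/\sigma}I\le\varepsilon_*$. Proposition
\ref{normalized} gives $u(t)\le2K$ in $B_R$.
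\end{proof}

\section{Part II. Positivity estimates}

\noindent\textbf{Strategy.} In Subsection \ref{s1} we use the envelope
\eqref{envelope} to find, below $u^m(t)$, a function $v$ with
$\cL v\le2\theta v^q$ and a definite amount of mass. In Subsection \ref{s2} we
bound $v$ from below by the integral of $v\wedge1$. It then remains to see that
truncating $v$ at height $1$ does not remove all the mass. For $m\le m_c$ this
comes from the $L^p$ norm of the datum. For $m>m_c$ it is automatic, by Subsection
\ref{s3}. Until Subsection \ref{s4} we take $R=1$, and we write $\Theta=2\theta$.

\subsection{The lower envelope}\label{s1}

\begin{lem}[Kato's inequality]\label{kato}
If $\cL v_1\le f_1$ and $\cL v_2\le f_2$, then
\[
\cL(v_1\wedge v_2)\le f_1\one_{\{v_1<v_2\}}+f_2\one_{\{v_1\ge v_2\}} .
\]
In particular, the minimum of two strong supersolutions is a strong supersolution.
\end{lem}

\begin{proof}
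Let $\xi=1\wedge\big((v_2-v_1)_+/\delta\big)$, and let $\varphi\ge0$ be smooth with
compact support. Test the first inequality with $\xi\varphi$ and the second with
$(1-\xi)\varphi$, and add. This gives
\[
\int\big(\xi f_1+(1-\xi)f_2\big)\varphi\dd\mu
+\int\big(\xi\nabla v_1+(1-\xi)\nabla v_2\big)\cdot\nabla\varphi\dd\nu
\ge\int\varphi\,\nabla(v_2-v_1)\cdot\nabla\xi\dd\nu\ge0 .
\]
Now let $\delta\to0$, so that $\xi\to\one_{\{v_1<v_2\}}$. For the last assertion,
take $v_i=u_i^m$ and $f_i=\partial_tu_i$ at a.e.\ fixed time. The right-hand side
is then $\partial_t(u_1\wedge u_2)$.
\end{proof}

\begin{prop}\label{env}
Let $u$ be a bounded strong supersolution in $(0,T)\times B_4$, with $T>1$, and
let $U$ be given by \eqref{envelope}. For a.e.\ $t\in(\frac12,1)$, the function
$v=U^m(t)$ belongs to $H^1_\loc(B_4)$ and satisfies
\[
0\le v^q\le u(t),\qquad \cL v\le\Theta v^q,\qquad
\Big(\int_{B_2}v^q\dd\mu\Big)^{1-m}\ge\Big(\int_{B_1}u_0\dd\mu\Big)^{1-m}-C_0 .
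\]
The constant $C_0$ depends only on $N,m,\gamma,\beta$.
\end{prop}

\begin{proof}
Let $k=\sup u$. Enumerate the rationals in $(0,1]$ as
$\lambda_1=1,\lambda_2,\dots$, and put
\[
U_n(t,x)=\min_{i\le n}\ \lambda_i^{-\theta}u(\lambda_it,x).
\]
By \eqref{scaling} and Lemma \ref{kato}, $U_n$ is a strong supersolution. It
satisfies $U_n\le u\le k$, and its initial datum is
$\min_{i\le n}\lambda_i^{-\theta}u_0=u_0$. Since $u(\cdot,x)$ is continuous,
$U_n(t,x)$ decreases to $U(t,x)$ for a.e.\ $x$ and all $t$.

\step{1}{Mass.} Let $\varphi=\eta_1^{2\theta}$. By \eqref{cutoff},
$|\cL\varphi|\le C\varphi^m$. So $Y(t)=\int U_n(t)\varphi\dd\mu$ satisfies, by
H\"older's inequality,
\[
Y'\ge\int U_n^m\,\cL\varphi\dd\mu\ge-C\int(U_n\varphi)^m\dd\mu\ge-CY^m .
\]
Hence $Y(t)^{1-m}\ge Y(0)^{1-m}-C_0$ for $t\le1$. Letting $n\to\infty$ gives the
mass bound.

\step{2}{Gradient.} Let $\zeta\in C_c^\infty(B_4)$ and
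$F(s)=\int_0^s(k^m-\xi^m)\dd\xi$. Test with $(k^m-U_n^m)\zeta^2$ and use Young's
inequality:
\[
\frac{{\rm d}}{{\rm d}t}\int F(U_n)\zeta^2\dd\mu\ge
\frac12\int\zeta^2|\nabla U_n^m|^2\dd\nu-2k^{2m}\int|\nabla\zeta|^2\dd\nu .
\]
Since $0\le F(U_n)\le k^{1+m}$, the sequence $U_n^m$ is bounded in
$L^2((\frac12,1);H^1_\loc(B_4))$. It therefore converges weakly to $U^m$ in this
space. This step is only qualitative, so its dependence on $k$ is harmless.

\step{3}{The elliptic inequality.} Let $0\le\varphi\in C_c^\infty(B_4)$ and
$\frac12<s<t<1$. Pass to the limit in the inequality for $U_n$, and use
$U(s)\ge(s/t)^\theta U(t)$, which is clear from \eqref{envelope}. We obtain
\[
-\int_s^t\!\!\int\nabla U^m\cdot\nabla\varphi\dd\nu\dd\tau
\le\int\big(U(t)-U(s)\big)\varphi\dd\mu
\le\big(1-(s/t)^\theta\big)\int U(t)\varphi\dd\mu .
\]
Divide by $t-s$ and let $s\uparrow t$. At every Lebesgue point $t$ of the map
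$\tau\mapsto U^m(\tau)\in H^1_\loc$, this gives
$\cL U^m(t)\le\theta U(t)/t\le\Theta U(t)$.
\end{proof}

\subsection{An elementary weak Harnack inequality}\label{s2}

\begin{lem}\label{weak}
Let $w\in H^1_\loc(B_4)$ be bounded and nonnegative, with $\cL w\le\Theta w$. Then
\[
\int_{B_3}w\dd\mu\le C\inf_{B_3}w .
\]
\end{lem}

\begin{proof}
Write $A=A_3$ and $\eta=\eta_3$. Let $\psi=\exp(b|x|^\sigma)$, with
$b\sigma(N-\gamma)=\Theta+1$. Then $1\le\psi\le C$ in $B_4$, and $\psi\in H^1_\loc$
because $|x|^{\sigma-\gamma}$ is locally integrable. From
$|x|^{-\beta}\nabla\psi=b\sigma\psi\,|x|^{-\gamma}x$ we get
\begin{equation}\label{psi}
\cL\psi=\big(\Theta+1+b^2\sigma^2|x|^\sigma\big)\psi\ge\Theta\psi+1 .
\end{equation}
This holds across the origin, since the flux through $\{|x|=r\}$ is
$O(r^{N-\gamma})$.

\step{1}{From the ball to the annulus.} By \eqref{psi},
$\cL(\eta\psi)-\Theta\eta\psi\ge\eta-C\one_A$. Testing with $\eta\psi$ gives
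$\int w\,\big(\cL(\eta\psi)-\Theta\eta\psi\big)\dd\mu\le0$. Therefore
\[
\int_{B_3}w\dd\mu\le C\int_Aw\dd\mu .
\]

\step{2}{On the annulus.} In the $\frac1{16}$-neighbourhood of $A$ we have
$\frac18\le|x|\le68$. There the function $W=|x|^{-\beta/2}w$ satisfies, in the
sense of distributions,
\[
\Delta W=|x|^{\beta/2-\gamma}\cL w+w\,\Delta|x|^{-\beta/2}\le\omega^2W ,
\]
for a constant $\omega=\omega(N,m,\gamma,\beta)\ge16$. Mollification preserves the
inequality $\Delta W\le\omega^2W$. For smooth $W$, this inequality says that
$W(x)\cos(\omega s)$ is superharmonic in the $N+1$ variables $(x,s)$ for
$|s|<1/\omega$. Apply the mean value inequality on the ball of radius $1/\omega$
about $(x,0)$, and then remove the mollification. With $\rho=1/(8\omega)$ we find
\[
w(x)\ge c\int_{B_{4\rho}(x)}w\dd\mu\qquad\text{for a.e.\ }x\in A .
\]
Cover $A$ by at most $C$ sets $O_i=A\cap B_\rho(y_i)$, with $y_i\in A$. Each has
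$\mu(O_i)\ge c$. If $O_i$ meets $O_j$, then $O_j\subset B_{4\rho}(x)$ for every
$x\in O_i$, and so
\[
\inf_{O_i}w\ge c\int_{O_j}w\dd\mu\ge c\inf_{O_j}w .
\]
Since $A$ is connected, any two of these sets are joined by a chain of at most $C$
of them. Hence $\inf_Aw\ge c\int_Aw\dd\mu$.

\step{3}{From the annulus to the ball.} Let $l=\inf_Aw/\sup_{B_4}\psi$. The
function $(l\psi-w)_+$ vanishes in $A$, so
$\varphi=(l\psi-w)_+\one_{B_{r_3}}$ is a test function. By \eqref{psi},
$\cL(w-l\psi)\le\Theta(w-l\psi)$. Testing with $\varphi$ gives
$\int|\nabla\varphi|^2\dd\nu+\Theta\int\varphi^2\dd\mu\le0$, so $\varphi=0$. Thus
$w\ge l\ge c\inf_Aw$ in $B_3$. The three steps together prove the lemma.
\end{proof}

\subsection{No concentration in the good range}\label{s3}

\begin{lem}\label{good}
Let $m>m_c$. Let $v\in H^1_\loc(B_4)$ be bounded and nonnegative, with
$\cL v\le\Theta v^q$ and $\int_{B_2}v^q\dd\mu\ge1$. Then
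$\int_{B_3}(v\wedge1)\dd\mu\ge c$, where $c$ does not depend on $v$.
\end{lem}

\begin{proof}
For $0<\varepsilon\le1$, let $f$ be the multiple of $v^q\one_{B_2}$ with
$\int f\dd\mu=\varepsilon$. Then $0\le f\le v^q$. By the Lax--Milgram theorem there
is $\Gamma\in\D(B_4)$ with $-\cL\Gamma=f$. Testing with its negative part shows
that $\Gamma\ge0$. Testing with $\Gamma\wedge s$ and using \eqref{CKN} gives
\[
s^2\mu(\{\Gamma\ge s\})^{1/\chi}\le S\int|\nabla(\Gamma\wedge s)|^2\dd\nu
\le S\varepsilon s .
\]
So $\mu(\{\Gamma\ge s\})\le(S\varepsilon/s)^\chi$. The hypothesis $m>m_c$ means
$q<\chi$, and therefore $\int_{B_4}\Gamma^q\dd\mu\le C\varepsilon^q$.

Let $w=v\wedge\Gamma$. By Lemma \ref{kato} and $f\le v^q$,
\[
\cL w\le\Theta v^q\one_{\{v<\Gamma\}}-f\one_{\{v\ge\Gamma\}}\le(\Theta+1)w^q-f .
\]
Test with $\eta_2$, and use $w\le w^q+(w\wedge1)$:
\[
\varepsilon\le C\int_{B_3}(w^q+w)\dd\mu
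\le C\varepsilon^q+C\int_{B_3}(v\wedge1)\dd\mu .
\]
Since $q>1$, we can fix $\varepsilon$ so small that
$C\varepsilon^q\le\varepsilon/2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{lower}}\label{s4}

Fix $t\le t_*$ with $t<T$, and apply \eqref{scaling} with $\ell=R$ and
$K=(t/R^\sigma)^\theta$. We may then assume that $R=t=1$, $T>1$ and
$\langle u_0\rangle_1\ge\kappa_*^{-\theta}$. We must show that
$u(1)\ge cH_p^{-1/m}$ in $B_2$, where $H_p=H_p(u_0,1)$.

Let $M=\int_{B_1}u_0\dd\mu$, so that $M\ge c\,\kappa_*^{-\theta}$. We fix
$\kappa_*\le1$, depending only on $N,m,\gamma,\beta$, so small that
\[
M\ge4\qquad\text{and}\qquad(M/2)^{1-m}-C_0\ge(M/4)^{1-m}.
\]
Choose a level $k$ with $\int_{B_1}(u_0\wedge k)\dd\mu\ge M/2$. If $m>m_c$, any
such $k$ will do. If $m\le m_c$, then $p>p_c\ge1$. Since
$(u_0-k)_+\le k^{1-p}u_0^p$, we can take
\[
k=\Big(\frac2M\int_{B_1}u_0^p\dd\mu\Big)^{\frac1{p-1}}
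=\langle u_0\rangle_1\big(2H_p^{\,p-p_c}\big)^{\frac1{p-1}},
\qquad\text{and then}\qquad1\le k\le CMH_p .
\]
By Lemma \ref{kato}, $u\wedge k$ is a strong supersolution, and we apply
Proposition \ref{env} to it. For a.e.\ $s\in(\frac12,1)$ we obtain a function $v$
with
\[
0\le v^q\le u(s)\wedge k,\qquad\cL v\le\Theta v^q,\qquad
\int_{B_2}v^q\dd\mu\ge\frac M4\ge1 .
\]
Let $w=v\wedge1$. We claim that $\int_{B_3}w\dd\mu\ge c/H_p$. If $m>m_c$, this
follows from Lemma \ref{good}. If $m\le m_c$, then $w\ge v^q/k$, and so
$\int_{B_3}w\dd\mu\ge M/(4k)\ge c/H_p$.

By Lemma \ref{kato}, $\cL w\le\Theta v^q\one_{\{v<1\}}\le\Theta w$. Lemma
\ref{weak} now gives $u(s)\ge w^q\ge cH_p^{-1/m}$ in $B_3$. Letting $s\to1$ and
using the continuity of $u$ in $L^2_\loc$, we obtain the same bound for $u(1)$.
\qed

\section{Part III. Harnack inequalities and H\"older continuity}

\subsection{Proof of Theorem \ref{harnack}}

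Translate time so that $t_0=0$, and let $t\in[\varepsilon t_*,t_*]\cap(0,T)$. We
have
\[
t_*\asymp R^\sigma\ub^{\,1-m},\qquad
\Big(\int_{B_{2R}}u_0^p\dd\mu\Big)^{\sigma\vartheta_p}
\asymp H_p\,\big(R^{N-\gamma}\ub^{\,p}\big)^{\sigma\vartheta_p},\qquad
p\sigma\vartheta_p-(1-m)(N-\gamma)\vartheta_p=1 .
\]
Apply Theorem \ref{upper} with radius $R$, and Theorem \ref{lower} with radius
$2R$. They give
\begin{equation}\label{twosided}
c\,\varepsilon^{\theta}H_p^{-1/m}\,\ub\ \le\ u(t)\ \le\
C\,\varepsilon^{-(N-\gamma)\vartheta_p}H_p\,\ub\qquad\text{in }B_R .
\end{equation}
Use the upper bound at time $t$ and the lower bound at time $t'$. Since
$\theta+(N-\gamma)\vartheta_p=p\sigma\vartheta_p/(1-m)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{holder}}

Here, and only here, we use the classical unweighted theory of Moser \cite{M} and
Aronson--Serrin \cite{AS}. Let $O$ be a bounded domain, let $O'\Subset O$, and let
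$d>0$. Let $w$ be a bounded weak solution of
$w_t=\nabla\cdot(a\nabla w)+\mathbf b\cdot\nabla w$ in $(t_1,t_2)\times O$, with
measurable coefficients such that $1/L\le a\le L$ and $|\mathbf b|\le L$. Then:
\begin{itemize}
\item[(a)] $w$ is H\"older continuous in $(t_1+d,t_2)\times O'$, with norm at most
$C\sup|w|$;
\item[(b)] if $w\ge0$, then $w(s,y)\le Cw(t,x)$ whenever $x,y\in O'$,
$t_1+d\le s\le t-d$ and $t<t_2$.
\end{itemize}
The H\"older exponent and $C$ depend only on $N,L,O,O',d$ and $t_2-t_1$.

By \eqref{scaling} we may assume $t_0=0$ and $R=\ub=1$. By \eqref{twosided},
$1/\Lambda\le u\le\Lambda$ in $Q=(t_*/2,t_*\wedge T)\times B_1$, where $\Lambda$
is controlled by $H_p$. From now on constants may depend on $\Lambda$. Where
$|x|\asymp1$, the function $u$ solves an equation of the above type, with
$a=mu^{m-1}|x|^{\gamma-\beta}$ and $\mathbf b=-\gamma a\,x/|x|^2$. In particular
$u$ is continuous in $Q$ away from $x=0$.

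\step{1}{Oscillation at the origin.} Let
$Q_r=(t_1-r^\sigma,t_1)\times\{|x|<r\}$. We claim that there is a constant
$\delta\in(0,1)$ such that
\begin{equation}\label{osc}
\osc_{Q_{\delta r}}u\le(1-\delta)\osc_{Q_r}u\qquad\text{whenever }Q_r\subset Q .
\end{equation}
By \eqref{scaling} with $K=1$ and a time translation, we may take $r=1$ and
$t_1=0$. Let $u_-$ and $u_+$ be the infimum and the supremum of $u$ in $Q_1$, and
let $\omega=u_+-u_-$. For small $\rho_0,\lambda\in(0,\frac12)$ put
\[
P(t,x)=|x|^\sigma+\rho_0^\sigma(1+4t),\qquad
V_\pm=(u_\pm^m\mp\lambda\omega P)^{1/m}.
\]
We take $\lambda$ small enough that $1/(2\Lambda)\le V_\pm\le2\Lambda$ in $Q_1$. We
have $\cL P=\sigma(N-\gamma)$ and $P_t=4\rho_0^\sigma$. So we can fix $\rho_0$,
independently of $\lambda$, such that $V_-$ is a subsolution and $V_+$ is a
supersolution.

Choose a point $(-\frac34,y)$ with $|y|=\frac12$. One of the functions $u-u_-$ and
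$u_+-u$ is at least $\omega/2$ there. Suppose it is the first. By (b),
\[
u\ge u_-+c\,\omega\qquad\text{for }-\tfrac12<t<0\text{ and }\rho_0/2<|x|<\rho_0 .
\]
After decreasing $\lambda$, we have $V_-\le u$ on this set. The same inequality
holds for $t=-\frac12$ and $|x|<\rho_0$, where $P\le0$. Apply Lemma \ref{kato} to
$u^m-V_-^m$ and $0$. Then test with a cut-off that equals $1$ for
$|x|\le\rho_0/2$ and is supported in $|x|<\rho_0$. The gradient term vanishes, so
$\int_{|x|<\rho_0}(V_--u)_+\dd\mu$ is nonincreasing on $[-\frac12,0)$, and hence
zero. Since $P\ge\rho_0^\sigma/2$ for $t\ge-\frac18$, we conclude that
$u\ge u_-+c\,\omega$ in $(-\frac18,0)\times\{|x|<\rho_0\}$. In the other case the
same argument with $V_+$ gives $u\le u_+-c\,\omega$ there. This proves
\eqref{osc}.

\step{2}{Conclusion.} Take $(t,x)$ and $(\tau,y)$ as in the theorem, with
$\tau\le t<t_*$ and $x,y\ne0$. The remaining points are reached by continuity. Put
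\[
d=|x-y|+t-\tau,\qquad r=d^{\frac1{2(1+\sigma)}}.
\]
Since $u\le\Lambda$, we may assume that $d$ is small. Fix a constant $r_0$ with
$r_0\le\frac18$ and $r_0^\sigma\le t_*/8$.

If $|x|<r$, take $t_1=t$. Then $Q_{r_0}\subset Q$, and both points lie in the
closure of $Q_{2r}$. Repeated use of \eqref{osc} gives
$|u(t,x)-u(\tau,y)|\le Cr^{\alpha_1}$ for some $\alpha_1>0$.

If $|x|\ge r$, apply \eqref{scaling} with $K=1$ and $\ell=|x|\le65$. The rescaled
$Q$ contains a backward cylinder of fixed size, away from the origin, with top
centre at the image of $(t,x)$. The rescaled points are at distance at most
$d(r^{-1}+r^{-\sigma})\le2d^{1/2}$. So (a) gives
$|u(t,x)-u(\tau,y)|\le Cd^{\alpha_2}$ for some $\alpha_2>0$. The two cases prove
the theorem. \qed

\section{Appendix. The test function of Part I}

\begin{lem}\label{admissible}
In the proof of Proposition \ref{normalized}, for a.e.\ $t$ the functions $h_n(g)$
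and $\Phi_n(g)$ are bounded elements of $H^1$ with compact support in $B_{2R}$,
and
\[
\int\nabla V^m\cdot\nabla h_n(g)\dd\nu=-\int h_n(g)\,\cL V^m\dd\mu .
\]
\end{lem}

\begin{proof}
For small $\delta>0$, let $\zeta_\delta=1\wedge(\eta/\delta-1)_+$. This function
has compact support in $\{\eta>0\}$, where $V$ is smooth. It satisfies
$|\nabla\zeta_\delta|\le C\eta^{-1}\one_{A_1\cap\{\eta<2\delta\}}$; here $C$ may
depend on $R$. On $\{g>0\}$ we have $\eta^{-2\theta}\le V<u$, and so
$\eta^{-1}\le u^{(1-m)/2}$. Therefore, on this set,
\[
|\nabla V^m|+g\,|\nabla\zeta_\delta|\le Cu^{(1+m)/2}\one_{A_1},\qquad
|\cL V^m|\le V\le u .
\]
The first bound lies in $L^2(\nu)$ and the second in $L^1(\mu)$, because
$u(t)\in L^2_\loc$ and the weights are regular on $A_1$. The functions $h_n$ and
$\Phi_n$ are bounded, Lipschitz and vanish at $0$. By dominated convergence,
$\zeta_\delta h_n(g)\to h_n(g)$ and $\zeta_\delta\Phi_n(g)\to\Phi_n(g)$ in $H^1$.
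The identity holds with $\zeta_\delta h_n(g)$ in place of $h_n(g)$, and the same
bounds allow us to let $\delta\to0$.
\end{proof}

\end{document}
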